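\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\bfH}{\mathbf H}
\newcommand{\bfX}{\mathbf X}
\newcommand{\sT}{\mathsf T}
\newcommand{\sd}{\mathsf s}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{Weak convergence rates for spectral Galerkin approximations of stochastic wave and heat equations with nonlinear multiplicative noise in every dimension}
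\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For wave equations with rough multiplicative noise, the known sharp weak convergence rates concern affine noise coefficients. We treat nonlinear coefficients, in every space dimension and on every bounded open set, with noise of Whittle--Mat\'ern type that need not be of trace class. The weak rate of the spectral Galerkin method is shown to be twice the strong rate, with no loss in the exponent, and both rates are attained. The upper bounds also hold for heat equations and for functionals of the trajectory. In dimension two and higher more is true: the resolved modes converge \emph{strongly} at the doubled rate. In these dimensions the doubled rate also persists for the wave equation on Lipschitz domains, up to an arbitrarily small loss, when the coefficients are merely Lipschitz continuous and the noise is bounded and nondegenerate. The proofs use no Kolmogorov equation. They combine conditioning on the low modes of the noise, a heat kernel commutator estimate, and the Gaussian Poincar\'e inequality.
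\end{abstract}

\tableofcontents

\section{Introduction}

An approximation of a stochastic partial differential equation can be judged by its mean square error, called the strong error, or by the bias it causes in expectations, called the weak error. The weak rate is expected to be twice the strong rate. For wave equations with multiplicative noise the first result of this kind is due to Jacobe de Naurois, Jentzen \& Welti~\cite{JJW}, who treated spectral Galerkin approximations. Lower bounds were given in \cite{JJWlow}. Time discretizations were treated by Cox, Jentzen \& Lindner~\cite{CJL} (see also \cite{CJLS}), and noise truncations by Harms \& M\"uller~\cite{HM}. The theorems in \cite{JJW,CJL,HM} require the diffusion coefficient to have a bounded second derivative on an $L^2$-type state space. For a term $\sigma(u)\dot W$ with white noise, this forces $\sigma$ to be affine, and Table~1 in \cite{HM} marks the non-affine case as open already on an interval.

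For parabolic equations, the results of Debussche~\cite{Deb} and Conus, Jentzen \& Kurniawan~\cite{CJK} have similar restrictions. Br\'ehier \& Debussche~\cite{BD} reached nonlinear $\sigma$ in one space dimension. Recent results for superlinear drifts assume trace class noise, together with either one space dimension \cite{ZZC} or a bounded second derivative on $L^2$ \cite{ZZLC}. In dimension $d\ge2$ we know of no sharp weak rate, for either equation, with nonlinear $\sigma$ and noise that is not of trace class. For the wave equation on a general domain several standard tools are missing there. The wave kernel has no useful pointwise description, the spectral projections need not be uniformly bounded on $L^p$ for $p\neq2$, and the solution is too rough for Sobolev embeddings to control quadratic terms. This article establishes the sharp rates in that situation.

To state the results, let $d\in\N$, $T>0$, and let $\cO\subseteq\R^d$ be any nonempty bounded open set. Let $(\lambda_j,e_j)_{j\in\N}$ be the eigenpairs of the Dirichlet operator $-\Delta$ in nondecreasing order, let $H_r$ be the associated space with norm $\|(-\Delta)^{r/2}\cdot\|_{L^2}$, and let $\bfH_r=H_r\times H_{r-1}$. Let $s\in(0,1)$, with $s\ge\frac12$ if $d=1$. With independent Brownian motions $\beta_j$, let
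\[
W=\sum_{j\in\N}\sqrt{q_j}\,\beta_je_j,\qquad 0\le q_j\le C\lambda_j^{1-s-d/2}.
\]
Let $f,\sigma\colon\R\to\R$ be Lipschitz continuous. If $d\ge4$, assume that $|\sigma(y)|\le C(1+|y|)^{1/2}$. Let $\bfX=(u,\partial_tu)$ be the mild solution of
\begin{equation}\label{eq:wave}
\partial_t^2u=\Delta u+f(u)+\sigma(u)\dot W,\qquad u|_{\partial\cO}=0,
\end{equation}
with deterministic initial value in $\bfH_{1\vee2s}$. Let $P_n$ be the projection onto the first $n$ modes. The Galerkin approximation $\bfX^n$ is obtained by applying $P_n$ to the initial value and to the last two terms of the equation. For a differentiable function $\phi$ on a Hilbert space we put $[\phi]=\sup\|\phi'\|+\operatorname{Lip}(\phi')$.

\begin{theorem}\label{thm:intro}
In the setting above, suppose that $f$ and $\sigma$ have Lipschitz continuous derivatives. Then there is $C<\infty$ such that the following holds for all $n\in\N$ and $t\in[0,T]$.
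\begin{itemize}
\item[(i)] For all $\phi\colon\bfH_0\to\R$ with $[\phi]<\infty$,
\[
\|\bfX_t-\bfX^n_t\|_{L^2(\P;\bfH_0)}\le C\lambda_n^{-s/2},\qquad
\bigl|\E\phi(\bfX_t)-\E\phi(\bfX^n_t)\bigr|\le C[\phi]\,\lambda_n^{-s}.
\]
\item[(ii)] If $d\ge3$, then
\[
\|P_n\bfX_t-\bfX^n_t\|_{L^2(\P;\bfH_0)}+\|\bfX_t-\bfX^n_t\|_{L^2(\P;\bfH_{-s})}\le C\lambda_n^{-s}.
\]
If $d=2$, this holds with an additional factor $\sqrt{\log(2+\lambda_n)}$.
\item[(iii)] Suppose that $\inf_jq_j\lambda_j^{s+d/2-1}>0$ and that $\sigma(u)$ does not vanish almost everywhere. Then for $t=T$ and large $n$ both bounds in (i) are attained up to a constant factor, the second one after taking the supremum over $[\phi]\le1$.
\end{itemize}
Items (i) and (ii) also hold for $\partial_tu=\Delta u+f(u)+\sigma(u)\dot W$, with $H_r$ in place of $\bfH_r$.
\end{theorem}

The doubled rate does not require differentiable coefficients.

\begin{theorem}\label{thm:introLip}
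In the setting above, let $d\ge2$ and let $\cO$ be a Lipschitz domain. Suppose that $\inf_jq_j\lambda_j^{s+d/2-1}>0$ and $0<\inf|\sigma|\le\sup|\sigma|<\infty$. Then, for equation \eqref{eq:wave} and every $\epsilon>0$, items (i) and (ii) of Theorem~\ref{thm:intro} hold with $\lambda_n^{-s+\epsilon}$ in place of $\lambda_n^{-s}$.
\end{theorem}

As an illustration, let $W$ have covariance $(-\Delta)^{-\alpha}$ with $\alpha\ge0$ and $\frac d2-1<\alpha<\frac d2$. Then $s=1+\alpha-\frac d2$, the noise is not of trace class, and the weak error has exact order $n^{-2s/d}$. For $d=1$ and $\alpha=0$ this gives the order $n^{-1}$ for space-time white noise and nonlinear $\sigma$, whereas \cite{JJW} obtains $n^{-1+\epsilon}$ for affine $\sigma$. By item (ii), for $d\ge2$ the doubled rate also holds for Lipschitz functions of finitely many smooth observables. Our results concern spatial discretization only, and the noise is assumed to be diagonal in the eigenbasis.

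The proof compares both $\bfX$ and $\bfX^n$ with a third process $Y$, the exact solution driven by the noise modes below about half the Galerkin cutoff frequency. Let $\delta=\lambda_n^{-s/2}$. We show that the difference from $Y$ has size $\delta$, while its conditional mean given the low noise modes has size $\delta^2$. Taylor's formula then bounds the weak error. For $d\ge2$ we identify the difference, up to order $\delta^2$, with an explicit conditionally Gaussian field. The geometry enters the proof of items (i) and (ii) only through the heat kernel, by means of the commutator estimate in Lemma~\ref{lem:comm}. For Theorem~\ref{thm:introLip} the conditioning is repeated over all frequency scales, and the Gaussian field at each scale smooths the coefficients.

Several ingredients have precedents. Br\'ehier, Hairer \& Stuart~\cite{BHS} used the independence of low and high noise modes to prove weak rates for additive noise. The splitting into an explicit leading term and a smaller remainder is modelled on the paracontrolled ansatz \cite{GIP}. Smoothing by conditional Gaussian laws is the mechanism behind stochastic sewing \cite{Le}, which gives improved spatial rates for additive noise in \cite{AGK}. We condition in frequency instead of time. Superconvergence of the resolved modes is classical for deterministic dissipative equations \cite{GNT}.

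Section~\ref{sec:prelim} collects spectral estimates and a priori bounds. Section~\ref{sec:upper} proves the upper bounds in a general framework, which includes functionals of the trajectory. Section~\ref{sec:lower} proves the lower bounds and deduces Theorems~\ref{thm:intro} and~\ref{thm:introLip}.

\subsection{Notation}

The letters $C,c$ denote positive constants. They may depend on the data of the setting and on exponents such as $p$ and $\epsilon$, but not on cutoffs, index sets, test functions, or the weight $\gamma$ introduced below. Pointwise statements hold almost everywhere. For $\varphi\colon\R\to\R$ and complex $v$ we write $\varphi(v)$ for $\varphi(\re v)$. We put $\theta_p=d(1-2/p)$. For $N\ge1$ we put $\ell_N=(1+\log N)^{1/2}$ if $d=2$ and $\ell_N=1$ otherwise.

We fix a base $B\ge2$, which can be taken to be $2$ until Section~\ref{sec:Lip}. The elements of $\D=\{B,B^2,\ldots\}$ and $\D_0=\D\cup\{1\}$ are called scales. Sums over $J,K,Q,R$ run over scales.

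\subsection{Setting}\label{sec:setting}

Let $E$ be a finite measure space and let $H=L^2(E;\mathbb C)$, regarded as a real Hilbert space with norm $\|\cdot\|$. Write $\langle v,w\rangle=\int_Evw$. Let $L$ be a self-adjoint operator with a complete orthonormal system of real eigenfunctions, $Le_j=\omega_j^2e_j$, where $1<\omega_1\le\omega_2\le\cdots$. Let $d\in\N$ and $s\in(0,1)$ satisfy $b:=2-2s-d\le0$. We assume the following.
\begin{itemize}
\item[(A1)] The operators $e^{-\tau L}$ have symmetric kernels with $0\le p_\tau(x,y)\le C\tau^{-d/2}$ for $\tau\le1$ and $\int p_\tau(x,y)\ud y\le1$.
\item[(A2)] $(\beta_j)$ are independent Brownian motions which generate the filtration, and $0\le q_j\le C\omega_j^{b}$.
\item[(A3)] $S_te_j=m_j(t)e_j$ with continuous functions $m_j\colon[0,T]\to\mathbb C$ such that $\int_0^T\sup_{\omega_j>r}|m_j(t)|^2\ud t\le Cr^{-2}$ for all $r\ge1$. The function $\xi\colon[0,T]\to H$ is continuous and $\sup_t\|L^{(1\vee2s)/2}\xi_t\|<\infty$.
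\item[(A4)] $f,\sigma\colon\R\to\R$ are Lipschitz continuous and $f(0)=0$. If $d\ge4$, then $|\sigma(y)|\le C(1+|y|)^{1/2}$.
\end{itemize}

For $I\subseteq\N$ let $P_I$ be the projection onto the span of $\{e_j:j\in I\}$. The subscripts $\le K$ and $>K$ stand for the index sets $\{j:\omega_j\le K\}$ and $\{j:\omega_j>K\}$. For $K\in\D$ let $[K]=\{j:K/B<\omega_j\le K\}$ and $\Pi_K=P_{[K]}$, and let $\Pi_1=0$. For $K\in\D_0$ put $\kappa_K(t)=\sup_{\omega_j>K/B}|m_j(t)|$, so that $\int_0^T\kappa_K^2\le CK^{-2}$.

For a real predictable field $g$ and $A\subseteq\N$ define
\[
(\cI g)_t=\int_0^tS_{t-r}g_r\ud r,\qquad
(\cJ_Ag)_t=\sum_{j\in A}\sqrt{q_j}\int_0^tS_{t-r}(g_re_j)\ud\beta_j(r),
\]
and $\cJ=\cJ_\N$. For $\gamma\ge0$ we use the norms
\[
\tn g_{p,\gamma}=\sup_{t\le T}e^{-\gamma t}\|g_t\|_{L^p(\Omega\times E)},\qquad
\tn g_{*,\gamma}=\sup_{t\le T}e^{-\gamma t}\|g_t\|_{L^4(\Omega;H)}.
\]
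We omit $\gamma$ when it is zero, and we put $\theta_*=0$. The objects of study are the solutions of
\begin{align}
X^I&=P_I\bigl(\xi+\cI f(X^I)+\cJ\sigma(X^I)\bigr),&& I\subseteq\N,\label{eq:XI}\\
Y^M&=\xi+\cI f(Y^M)+\cJ_{\le M}\sigma(Y^M),&& M\in\D_0.\label{eq:YM}
\end{align}
Thus $X=X^\N$ is the exact solution, $X^I$ is a Galerkin approximation, and $Y^M$ is driven by the low noise modes only.

Let $\cG_M$ be the $\sigma$-algebra generated by the paths of $\beta_j$ with $\omega_j\le M$. The conditional expectation $\E_M=\E[\,\cdot\,|\cG_M]$ integrates out the other Brownian motions. It preserves predictability, and
\begin{equation}\label{eq:cond}
\E_M\cI g=\cI\,\E_Mg,\qquad \E_M\cJ g=\cJ_{\le M}\E_Mg .
\end{equation}
This is immediate for simple processes and follows in general from It\^o's isometry.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic properties of the spectral projections}

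\begin{lemma}\label{lem:square}
Let $K\in[1,\infty)$, $J\in[1,\infty]$, $p\in[2,\infty]$. Let $\sT e_k=\tau_ke_k$, where $|\tau_k|\le1$ and $\tau_k=0$ for $\omega_k>K$. Then
\begin{equation}\label{eq:Bern}
\sum_{\omega_j\le K}e_j(x)^2\le CK^d,\qquad\|\sT v\|_{L^p}\le CK^{\theta_p/2}\|v\|,
\end{equation}
and for all $a\in L^p(E)$,
\begin{equation}\label{eq:square}
\Bigl\|\Bigl(\sum_{\omega_j\le J}|\sT(ae_j)|^2\Bigr)^{1/2}\Bigr\|_{L^p}\le CK^{d/2}\bigl(1\wedge\tfrac JK\bigr)^{d/p}\|a\|_{L^p}.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:square}]
By (A1), $\sum_je^{-2\tau\omega_j^2}e_j(x)^2=\int p_\tau(x,y)^2\ud y\le C\tau^{-d/2}$. Taking $\tau=K^{-2}$ gives the first bound. Hence the symmetric kernel of $\sT$ satisfies $\int|\sT(x,y)|^2\ud y\le CK^d$. This gives the second bound for $p=\infty$, and H\"older's inequality gives it for all $p$. By Bessel's inequality,
\[
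\sum_j|\sT(ae_j)(x)|^2\le\int|\sT(x,y)|^2|a(y)|^2\ud y .
\]
Schur's test on $L^{p/2}$ therefore bounds the left side of \eqref{eq:square} by $CK^{d/2}\|a\|_{L^p}$. For $p=2$ it is also at most $(\sum_{\omega_j\le J}\|ae_j\|^2)^{1/2}\le CJ^{d/2}\|a\|$. Riesz--Thorin interpolation between $p=2$ and $p=\infty$, applied to the linear map $a\mapsto(\sT(ae_j))_{\omega_j\le J}$ into $L^p(E;\ell^2)$, finishes the proof.
\end{proof}

The next lemma shows that multiplication by a regular function nearly preserves frequencies. Regularity is measured by
\[
D_K(a)=\iint p_{K^{-2}}(x,y)\,|a(x)-a(y)|^2\ud x\ud y .
\]

\begin{lemma}\label{lem:comm}
For all real $a\in H$ and $J,K\in[1,\infty)$,
\begin{equation}\label{eq:comm}
\sum_{\omega_j\le J}\sum_{k\in\N}\bigl(e^{-\omega_j^2/K^2}-e^{-\omega_k^2/K^2}\bigr)^2\langle ae_j,e_k\rangle^2\le CJ^dD_K(a).
\end{equation}
In particular, if $J\le K/2$, then
\begin{equation}\label{eq:comm2}
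\sum_{\omega_j\le J}\|P_{>K}(ae_j)\|^2\le CJ^dD_K(a).
\end{equation}
Moreover, for all $v\in H$,
\begin{equation}\label{eq:chain}
D_K(\sigma(v))+\|P_{>K}f(v)\|^2\le C\sum_Q\bigl(1\wedge\tfrac QK\bigr)^2\|\Pi_Qv\|^2 .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:comm}]
Let $\tau=K^{-2}$ and $c_j=a\,e^{-\tau L}e_j-e^{-\tau L}(ae_j)$. The left side of \eqref{eq:comm} equals $\sum_{\omega_j\le J}\|c_j\|^2$. Since $c_j(x)=\int p_\tau(x,y)(a(x)-a(y))e_j(y)\ud y$, the Cauchy--Schwarz inequality gives
\[
c_j(x)^2\le\int p_\tau(x,y)|a(x)-a(y)|^2e_j(y)^2\ud y .
\]
Summing over $j$ and using \eqref{eq:Bern} proves \eqref{eq:comm}. If $\omega_j\le K/2$ and $\omega_k>K$, the two exponentials differ by at least $e^{-1/4}-e^{-1}$. This proves \eqref{eq:comm2}.

For real $v$ we have the standard identity
\[
\mathcal E(v):=\langle v,(1-e^{-\tau L})v\rangle=\tfrac12D_K(v)+\int\Bigl(1-\int p_\tau(x,y)\ud y\Bigr)v(x)^2\ud x .
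\]
It shows that $D_K(\sigma(v))\le C\mathcal E(v)$ and, since $f(0)=0$, that $\mathcal E(f(v))\le C\mathcal E(v)$. By the spectral theorem, $\|P_{>K}f(v)\|^2\le C\mathcal E(f(v))$, and $\mathcal E(v)$ is at most the sum in \eqref{eq:chain}. For complex $v$, apply this to $\re v$.
\end{proof}

\subsection{Existence, uniqueness, and regularity results}

Put $\varepsilon_K(\gamma)^2=K^2\int_0^Te^{-2\gamma t}\kappa_K(t)^2\ud t$. These numbers are uniformly bounded, and for each $K$ they decrease to zero as $\gamma\to\infty$.

\begin{lemma}\label{lem:blocks}
Let $p\in[2,\infty)\cup\{*\}$, $\gamma\ge0$, $K\in\D$, $I\subseteq\N$, and let $g$ be real and predictable with $\tn g_{p,\gamma}\le1$. Then
\begin{align}
\tn{P_I\Pi_K\cJ_Ag}_{p,\gamma}&\le C\varepsilon_K(\gamma)J^{-s}(J/K)^{1-\theta_p/2}&&\text{if }A\subseteq[J],\ J\le K,\label{eq:a}\\
\tn{P_I\Pi_K\cJ_Ag}_{p,\gamma}&\le C\varepsilon_K(\gamma)J^{-s}(K/J)^{d/2-1}&&\text{if }A\subseteq\{j:\omega_j>J\},\label{eq:b}\\
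\tn{P_I\Pi_K\cI g}_{p,\gamma}&\le C\varepsilon_K(\gamma)K^{\theta_p/2-1}.\label{eq:c}
\end{align}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:blocks}]
Let $p\ne*$. The Burkholder--Davis--Gundy inequality at each $x\in E$ and Minkowski's inequality give
\begin{equation}\label{eq:BDG}
\|(P_I\Pi_K\cJ_Ag)_t\|_{L^p(\Omega\times E)}^2\le C\int_0^t\Bigl\|\Bigl(\sum_{j\in A}q_j|P_I\Pi_KS_{t-r}(g_re_j)|^2\Bigr)^{1/2}\Bigr\|^2_{L^p(\Omega\times E)}\ud r .
\end{equation}
The Hilbert space version of the inequality gives \eqref{eq:BDG} with $L^4(\Omega;H)$ on both sides. In both \eqref{eq:a} and \eqref{eq:b} we have $q_j\le CJ^b$ on $A$. Apply \eqref{eq:square} to the operator $P_I\Pi_KS_{t-r}/\kappa_K(t-r)$, with exponent $2$ if $p=*$, and note that $J^bK^{d-2}=J^{-2s}(K/J)^{d-2}$. This gives \eqref{eq:a} and \eqref{eq:b}. Estimate \eqref{eq:c} follows from \eqref{eq:Bern} and the Cauchy--Schwarz inequality in time.
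\end{proof}

\begin{cor}\label{cor:stab}
Let $\theta_p<2$. There is a bounded nonincreasing function $\varepsilon(\gamma)$, tending to zero as $\gamma\to\infty$, such that for all $I,A\subseteq\N$,
\begin{equation}\label{eq:contr}
\tn{P_I\cI g}_{p,\gamma}+\tn{P_I\cJ_Ag}_{p,\gamma}\le\varepsilon(\gamma)\tn g_{p,\gamma}.
\end{equation}
Let $G_1(t,x,y)$ and $G_2(t,x,y)$ be real predictable fields which vanish at $y=0$ and are Lipschitz in $y$ with a deterministic constant. For every predictable $z$ with $\tn z_p<\infty$, the equation
\[
y=P_I\cI G_1(y)+P_I\cJ_AG_2(y)+z
\]
has a unique predictable solution with $\tn y_p<\infty$. It satisfies $\tn y_{p,\gamma}\le2\tn z_{p,\gamma}$ for all $\gamma\ge\gamma_0$, and hence $\tn y_p\le C\tn z_p$. Here $\gamma_0$ and $C$ depend on $G_1,G_2$ only through their Lipschitz constant.
\end{cor}

\begin{proof}[Proof of Corollary~\ref{cor:stab}]
Fix $K$. Use \eqref{eq:a} for the noise blocks $J\le K$, \eqref{eq:b} for the noise modes above $K$, and \eqref{eq:c}. The $K$-th block of the left side of \eqref{eq:contr} is then at most $C\varepsilon_K(\gamma)K^{-\eta}\tn g_{p,\gamma}$ for some $\eta>0$. Summation and dominated convergence give \eqref{eq:contr}. Each block is mean square continuous, so the convolutions have predictable versions. The rest follows from Banach's fixed point theorem.
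\end{proof}

In particular, \eqref{eq:XI} and \eqref{eq:YM} have unique solutions, uniformly bounded in $\tn\cdot_2$. We now fix an exponent $p$ for the rest of the article. If $d=1$ or $d\ge4$, let $p=4$. If $d=2$, choose $p\ge6$ with $\theta_p>2s$. If $d=3$, choose $p\in(4,6)$ with $\theta_p>2s$. Then
\begin{equation}\label{eq:p}
p\ge4,\qquad\theta_p<2\ \text{ if }d\le3,\qquad\theta_p>2s\ \text{ if }d\ge2 .
\end{equation}

\begin{lemma}\label{lem:apriori}
Let $Y$ be $X$ or one of the processes $Y^M$, and let $a=\sigma(Y)$. Then $\tn a_p\le C$ and, for all $K\ge1$,
\begin{equation}\label{eq:reg}
\begin{gathered}
\tn{P_{>K}Y}_*\le CK^{-s},\qquad\sup_t\|D_K(a_t)\|_{L^2(\Omega)}\le CK^{-2s},\\
\tn{P_{>K}(\xi+\cI f(Y))}_*\le CK^{-2s}.
\end{gathered}
\end{equation}
Moreover, for all scales $J,K$,
\begin{align}
\tn{\Pi_K\cJ_{[J]}a}_*&\le CJ^{1-s}K^{-1-s}&&\text{if }J\le K/B^2,\label{eq:d}\\
\tn{\Pi_K\cJ_Aa}_*&\le CJ^{-2s}(K/J)^{d/2-1}&&\text{if }A\subseteq\{j:\omega_j>J\},\ K\le J/B.\label{eq:e}
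\end{align}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:apriori}]
Corollary~\ref{cor:stab} gives $\tn Y_*\le C$. If $d\le3$, then $\sum_K\|\Pi_K\xi_t\|_{L^p}\le C\sum_KK^{\theta_p/2-1}<\infty$, and the corollary gives $\tn Y_p\le C$. If $d\ge4$, then $\tn a_4^4\le C(1+\tn Y_2^2)$ by (A4). In all cases $\tn a_p\le C$.

Since $s<1$, we have $\sum_{J\le K}J^{-s}(J/K)\le CK^{-s}$. So Lemma~\ref{lem:blocks} with $p=*$ gives $\tn{\Pi_KY}_*\le CK^{-s}$, which implies the first bound in \eqref{eq:reg}. By \eqref{eq:chain} we obtain the second bound and also $\tn{\Pi_Kf(Y)}_*\le CK^{-s}$. Applying \eqref{eq:c} to $\Pi_Kf(Y)$ gives $\tn{\Pi_K\cI f(Y)}_*\le CK^{-1-s}$, and the third bound follows from (A3).

For the last two estimates we use \eqref{eq:BDG} in $L^4(\Omega;H)$. By \eqref{eq:comm2}, the quantity $\sum_jq_j\|\Pi_K(a_re_j)\|^2$ is at most $CJ^{b+d}D_{K/B}(a_r)$ in the case \eqref{eq:d}. In the case \eqref{eq:e} it is at most
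\[
CJ^b\sum_{\omega_k\le K}\|P_{>J}(a_re_k)\|^2\le CJ^bK^dD_J(a_r).
\]
Now use \eqref{eq:reg} and $\int_0^T\kappa_K^2\le CK^{-2}$.
\end{proof}

\section{Upper bounds for weak errors}\label{sec:upper}

\subsection{Setting}\label{sec:weaksetting}

In addition to Section~\ref{sec:setting}, let $M\in\D_0$ and let $I\subseteq\N$ contain all $j$ with $\omega_j\le BM$. The choice $I=\N$ is allowed. Write
\[
Y=Y^M,\qquad a=\sigma(Y),\qquad\delta=M^{-s},\qquad V=X^I-Y .
\]
Subtracting \eqref{eq:YM} from \eqref{eq:XI} gives
\begin{equation}\label{eq:err}
V=P_I\cI\bigl(f(X^I)-f(Y)\bigr)+P_I\cJ\bigl(\sigma(X^I)-\sigma(Y)\bigr)+P_I\cJ_{>M}a-(1-P_I)Y .
\end{equation}

\subsection{The conditional mean of the error}

\begin{lemma}\label{lem:strong}
We have $\tn{(1-P_I)Y}_2\le C\delta^2$ and $\tn V_2\le C\delta$. If $d\le2$, then $\tn{P_I\cJ_{>M}a}_4\le C\delta$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:strong}]
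By \eqref{eq:reg} and \eqref{eq:d},
\[
\tn{P_{>BM}Y}_2\le C\delta^2+C\sum_{K\ge B^2M}\sum_{J\le M}J^{1-s}K^{-1-s}\le C\delta^2 .
\]
This proves the first claim. Next let $q=2$, or let $q=4$ and $d\le2$. By \eqref{eq:a} and \eqref{eq:b},
\[
\sum_{K\ge M}\tn{P_I\Pi_K\cJ_{>M}a}_q\le C\sum_{K\ge M}\Bigl(K^{-s}+\sum_{M<J\le K}J^{-s}(J/K)^{1-\theta_q/2}\Bigr)\le C\delta .
\]
It remains to sum the norms of $w_K=P_I\Pi_K\cJ_{>M}a$ over $K\le M/B$. By \eqref{eq:e} we have $\tn{w_K}_*\le C\delta^2(K/M)^{d/2-1}$. For $d\ge2$ and $q=2$, the sum is therefore at most $C\delta^2(1+\log M)$. For $d=1$, \eqref{eq:Bern} gives $\tn{w_K}_4\le CK^{1/4}\delta^2(M/K)^{1/2}$. The sum is then at most $C\delta^2M^{1/2}\le C\delta$, because $s\ge\frac12$. For $d=2$ and $q=4$, \eqref{eq:b} gives $\tn{w_K}_6\le C\delta$. Hence
\[
\tn{w_K}_4\le\tn{w_K}_2^{1/4}\tn{w_K}_6^{3/4}\le C\delta^{5/4},
\]
and the sum is at most $C\delta^{5/4}(1+\log M)$.

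In all cases $\tn{P_I\cJ_{>M}a}_q\le C\delta$. Corollary~\ref{cor:stab}, applied to \eqref{eq:err}, now gives $\tn V_2\le C\delta$.
\end{proof}

\begin{lemma}\label{lem:lowdim}
If $d\le2$ and $f',\sigma'$ are Lipschitz continuous, then $\tn{\E_MV}_2\le C\delta^2$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:lowdim}]
For $\varphi\in\{f,\sigma\}$ write $\varphi(X^I)-\varphi(Y)=c_\varphi\re V$ with a bounded predictable field $c_\varphi$. With these coefficients fixed, \eqref{eq:err} is a linear equation for $V$. Hence $V=V'+V''$, where $V'$ solves it with the forcing $P_I\cJ_{>M}a$ and $V''$ solves it with the forcing $-(1-P_I)Y$. Corollary~\ref{cor:stab} and Lemma~\ref{lem:strong} give $\tn{V'}_4\le C\delta$ and $\tn{V''}_2\le C\delta^2$. The remainder $r_\varphi=\varphi(X^I)-\varphi(Y)-\varphi'(Y)\re V$ satisfies
\[
|r_\varphi|\le C\bigl(|V|^2\wedge|V|\bigr)\le C\bigl(|V'|^2+|V''|\bigr),
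\]
so $\tn{r_\varphi}_2\le C\delta^2$. Since $Y$ is $\cG_M$-measurable, \eqref{eq:cond} shows that $\bar V=\E_MV$ solves
\[
\bar V=P_I\cI\bigl(f'(Y)\re\bar V+\E_Mr_f\bigr)+P_I\cJ_{\le M}\bigl(\sigma'(Y)\re\bar V+\E_Mr_\sigma\bigr)-(1-P_I)Y .
\]
The claim follows from Corollary~\ref{cor:stab} and Lemma~\ref{lem:strong}.
\end{proof}

\subsection{The leading term of the error in dimension two and higher}

Let $d\ge2$ in this subsection. Put $\tilde\Pi_J=\Pi_{J/B}+\Pi_J+\Pi_{BJ}$ and
\[
Z_J[g]=\tilde\Pi_J\cJ_{[J]}g,\qquad Z^M=\sum_{J>M}Z_J[a],\qquad \mathcal R^{M,I}=X^I-Y^M-P_IZ^M .
\]
Given $\cG_M$, the field $Z^M$ is centred Gaussian. By \eqref{eq:b}, for every $q\in[2,\infty)$,
\begin{equation}\label{eq:Z}
\tn{P_IZ_J[g]}_q\le CJ^{-s}\tn g_q,\qquad\text{and hence}\qquad\tn{P_IZ^M}_4\le C\delta .
\end{equation}
The blocks of $\cJ_{[J]}a$ omitted from $Z_J[a]$ are covered by \eqref{eq:d} and \eqref{eq:e}. Summing their squared norms over $K$ gives $\tn{\cJ_{[J]}a-Z_J[a]}_2\le CJ^{-2s}\ell_J$. Therefore
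\begin{equation}\label{eq:offdiag}
\tn{\cJ_{>M}a-Z^M}_2\le C\delta^2\ell_M .
\end{equation}

To treat drift and noise together, put $e_0=1$ and $[1]=\{0\}$. For $J\in\D_0$ and $K\in\D$ let $h_{J,K}(g)=\sum_{j\in[J]}\sum_{k\in[K]}\langle g,e_je_k\rangle^2$. It\^o's isometry and (A3) give
\begin{equation}\label{eq:H}
\tn{\cI g}_2^2+\tn{\cJ g}_2^2\le C\sum_{J,K}J^bK^{-2}\sup_t\E h_{J,K}(g_t).
\end{equation}
Since $d\ge2$ and $s<1$, we have for every $R\in\D$
\begin{equation}\label{eq:sumR}
\sum_{J\vee K=R}J^bK^{-2}(J\wedge K)^d\le C\sum_{J\le R}J^{2-2s}R^{-2}+C\sum_{K\le R}R^bK^{d-2}\le CR^{-2s}\ell_R^2 .
\end{equation}

The next lemma is the source of superconvergence. A centred Lipschitz function of $Z^M$ has size $\delta$, but its convolutions are smaller by another factor $\delta$.

\begin{lemma}\label{lem:fluct}
Let $Z=P_I\sum_{Q\in\mathcal S}Z_Q[a]$, where $\mathcal S$ is any set of scales larger than $M$. Let $F(t,x,y)$ be a real predictable $\cG_M$-measurable field with $\tn{F(\cdot,\cdot,0)}_2<\infty$, which is Lipschitz in $y$ with a deterministic constant $\Lambda$. Then $g=F(Z)-\E_MF(Z)$ satisfies
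\[
\tn{\cI g}_2+\tn{\cJ g}_2\le C\Lambda\,\delta^2\ell_M .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:fluct}]
By scaling and mollification in $y$ we may assume that $\Lambda=1$ and that $F$ is $C^1$ in $y$. We claim that
\begin{equation}\label{eq:hclaim}
\E h_{J,K}(g_t)\le C\delta^2(J\wedge K)^d\Bigl(1\wedge\frac{J\vee K}M\Bigr)^{\theta_p}.
\end{equation}
Given this, \eqref{eq:H} and \eqref{eq:sumR} yield
\[
\tn{\cI g}_2^2+\tn{\cJ g}_2^2\le C\delta^2\sum_RR^{-2s}\ell_R^2(1\wedge R/M)^{\theta_p}\le C\delta^4\ell_M^2,
\]
because $\theta_p>2s$.

Bessel's inequality in the larger block and \eqref{eq:Bern} in the smaller block give $h_{J,K}(g_t)\le C(J\wedge K)^d\|g_t\|^2$. Also $\E\|g_t\|^2\le\E\|Z_t\|^2\le C\delta^2$. This proves \eqref{eq:hclaim} for $J\vee K\ge M$.

For the remaining case, let $\sT_{Q,r}$ be the diagonal operator whose eigenvalues are the real parts of those of $P_I\tilde\Pi_QS_r$. Let $\varsigma=\partial_yF(t,\cdot,\re Z_t)$, so that $|\varsigma|\le1$. The Gaussian Poincar\'e inequality bounds the variance of a functional by the mean square norm of its Malliavin derivative (see \cite[Section~5.5]{Bog}). Apply it conditionally on $\cG_M$ to $\langle F(Z_t),\psi\rangle$, where $\psi$ is bounded and deterministic. The derivative with respect to $\beta_l$, $l\in[Q]$, at time $r$ is $\sqrt{q_l}\langle e_l,a_r\sT_{Q,t-r}(\varsigma\psi)\rangle$. Bessel's inequality in $l$ gives
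\[
\E\langle g_t,\psi\rangle^2\le C\sum_{Q>M}Q^b\int_0^t\E\|a_r\sT_{Q,t-r}(\varsigma\psi)\|^2\ud r .
\]
We sum this over $\psi=e_je_k$ with $j\in[J]$ and $k\in[K]$. Put
\[
U=\sum_{j\in[J]}\sum_{k\in[K]}|\sT_{Q,t-r}(\varsigma e_je_k)|^2,\qquad\kappa=\kappa_{Q/B}(t-r).
\]
By \eqref{eq:Bern}, $\|U\|_{L^1}\le C\kappa^2J^dK^d$. Bessel's inequality in the larger block and \eqref{eq:Bern} give
\[
U(x)\le C(J\wedge K)^d\int\sT_{Q,t-r}(x,y)^2\ud y\le C\kappa^2(J\wedge K)^dQ^d .
\]
Hence, by H\"older's inequality,
\[
\int_Ea_r^2\,U\le\|a_r\|_{L^p}^2\|U\|_{L^1}^{1-2/p}\|U\|_{L^\infty}^{2/p}\le C\|a_r\|_{L^p}^2\,\kappa^2(J\wedge K)^dQ^d\Bigl(\frac{J\vee K}Q\Bigr)^{\theta_p}.
\]
Now use $\tn a_p\le C$, $\int_0^T\kappa_{Q/B}^2\le CQ^{-2}$, and $b+d-2=-2s$. Summation over $Q>M$ proves \eqref{eq:hclaim}.
\end{proof}

\begin{lemma}\label{lem:rem}
For $\varphi\in\{f,\sigma\}$ let $\bar g^\varphi=\E_M\varphi(Y+P_IZ^M)-\varphi(Y)$. Then for all $\gamma\ge\gamma_0$,
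\begin{equation}\label{eq:rem}
\tn{\mathcal R^{M,I}}_{2,\gamma}\le C\bigl(\tn{\cI\bar g^f}_{2,\gamma}+\tn{\cJ\bar g^\sigma}_{2,\gamma}+\delta^2\ell_M\bigr).
\end{equation}
If $f'$ and $\sigma'$ are Lipschitz continuous, then $\tn{\mathcal R^{M,I}}_2\le C\delta^2\ell_M$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:rem}]
Let $\tilde Y=Y+P_IZ^M$, so that $X^I=\tilde Y+\mathcal R^{M,I}$. Subtract $P_IZ^M$ from \eqref{eq:err} and write
\[
\varphi(X^I)-\varphi(Y)=\bigl[\varphi(\tilde Y+\mathcal R^{M,I})-\varphi(\tilde Y)\bigr]+\bigl[\varphi(\tilde Y)-\E_M\varphi(\tilde Y)\bigr]+\bar g^\varphi .
\]
The first bracket plays the role of $G_1$ or $G_2$ in Corollary~\ref{cor:stab}. The convolutions of the second bracket are bounded by Lemma~\ref{lem:fluct}. The terms $P_I(\cJ_{>M}a-Z^M)$ and $(1-P_I)Y$ are bounded by \eqref{eq:offdiag} and Lemma~\ref{lem:strong}. This proves \eqref{eq:rem}.

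If $\varphi'$ is Lipschitz, then $\E_MZ^M=0$ gives $|\bar g^\varphi|\le C\,\E_M|P_IZ^M|^2$. So $\tn{\bar g^\varphi}_2\le C\delta^2$ by \eqref{eq:Z}, and the last claim follows from \eqref{eq:contr}.
\end{proof}

\subsection{Weak convergence rates for the Galerkin approximation}

\begin{theorem}\label{thm:main}
Assume the setting in Section~\ref{sec:setting}, and let $f',\sigma'$ be Lipschitz continuous. There is $C<\infty$ such that for all $N\ge1$ and all $I\supseteq\{j:\omega_j\le N\}$:
\begin{itemize}
\item[(i)] $\tn{X-X^I}_2\le CN^{-s}$;
\item[(ii)] for every probability measure $\nu$ on $[0,T]$ and every $\phi\colon L^2(\nu;H)\to\R$ with $[\phi]<\infty$,
\[
|\E\phi(X)-\E\phi(X^I)|\le C[\phi]N^{-2s};
\]
\item[(iii)] if $d\ge2$, then $\tn{P_IX-X^I}_2+\tn{L^{-s/2}(X-X^I)}_2\le CN^{-2s}\ell_N$.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $N<B$ the claims follow from the a priori bounds. Otherwise choose $M\in\D_0$ with $BM\le N<B^2M$. The setting of Section~\ref{sec:weaksetting} then applies to both $I$ and $\N$, and Lemma~\ref{lem:strong} gives (i).

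Since $\phi'(Y)$ is $\cG_M$-measurable, Taylor's formula gives
\begin{equation}\label{eq:Taylor}
|\E\phi(X^I)-\E\phi(Y)|\le[\phi]\bigl(\tn{\E_MV}_2+\tn V_2^2\bigr).
\end{equation}
For $d\le2$ the right side is at most $C[\phi]\delta^2$ by Lemmas~\ref{lem:strong} and~\ref{lem:lowdim}. For $d\ge3$ the same bound follows from $\E_MV=\E_M\mathcal R^{M,I}$ and Lemma~\ref{lem:rem}. Using \eqref{eq:Taylor} for $I$ and for $\N$ proves (ii).

For (iii), observe that
\begin{equation}\label{eq:super}
P_IX-X^I=P_I\mathcal R^{M,\N}-\mathcal R^{M,I}-(1-P_I)Y .
\end{equation}
Lemmas~\ref{lem:strong} and~\ref{lem:rem} bound the right side. Finally, by \eqref{eq:reg},
\[
\tn{L^{-s/2}(1-P_I)X}_2\le N^{-s}\tn{P_{>N}X}_2\le CN^{-2s}.\qedhere
\]
\end{proof}

\subsection{Weak convergence rates for Lipschitz coefficients}\label{sec:Lip}

We now drop the differentiability of $f$ and $\sigma$ and use the following conditions instead. We write $p_\tau(x,x)=\sum_ke^{-\tau\omega_k^2}e_k(x)^2$.
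\begin{itemize}
\item[(B1)] $m_j(t)=-\mathrm i\,e^{\mathrm it\omega_j}/\omega_j$ and $q_j\ge c\,\omega_j^b$.
\item[(B2)] There is a measurable $\rho\colon E\to(0,1]$ with $p_\tau(x,x)\ge c\tau^{-d/2}$ for $\tau\le\rho(x)^2$.
\item[(B3)] $c\le|\sigma|\le C$, and $\iint p_\tau(x,y)\rho(x)^{-s}\rho(y)^{-s}\ud x\ud y\le C\tau^{-s/2}$ for $\tau\le1$.
\end{itemize}

\begin{lemma}\label{lem:Weyl}
Assume (B2). If the base $B>4$ is large enough, then
\[
\sum_{2J/B\le\omega_k\le J/2}e_k(x)^2\ge cJ^d\qquad\text{whenever }J\rho(x)\ge B .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:Weyl}]
Let $\tau=B/J^2\le\rho(x)^2$. By \eqref{eq:Bern}, the modes with $\omega_k<2J/B$ contribute at most $CB^{-d/2}\tau^{-d/2}$ to $p_\tau(x,x)$. The modes with $\omega_k>J/2$ contribute at most $e^{-B/8}p_{\tau/2}(x,x)\le Ce^{-B/8}\tau^{-d/2}$. The constants $C$ here do not depend on $B$. For large $B$ the remaining modes therefore carry half of the lower bound in (B2).
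\end{proof}

We fix such a base from now on. For a real predictable field $g$ put
\[
\sd_J[g](t,x)=\Bigl(\int_0^t\sum_{j\in[J]}q_j\bigl|\re\tilde\Pi_JS_{t-r}(g_re_j)(x)\bigr|^2\ud r\Bigr)^{1/2}.
\]
For each $(t,x)$ this is a seminorm in $g$. If $g$ is $\cG_{J/B}$-measurable, it is the conditional standard deviation of $\re Z_J[g]_t(x)$. Under (B1), \eqref{eq:Z} and \eqref{eq:square} give
\begin{equation}\label{eq:sd}
\tn{\sd_J[g]}_2\le CJ^{-s}\tn g_2,\qquad\sd_J[g](t,x)\le C\sqrt t\,J^{-s}\sup|g| .
\end{equation}
These bounds also hold with $P_IS$ in place of $S$. For $K\in\D_0$ let
\[
a^K=\sigma(Y^K),\qquad A_K=\{(t,x):K\,(t\wedge\rho(x))\ge1\}.
\]

\begin{lemma}\label{lem:var}
Assume (B1)--(B3). There is $c_1>0$ such that for all $K\in\D_0$ and $J=BK$,
\[
\tn{\mathbf 1_{A_K}\bigl(c_1\sqrt t\,J^{-s}-\sd_J[a^K]\bigr)^+}_2\le CK^{-2s}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:var}]
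Let $\psi$ be the continuous function which vanishes outside $(J/B,J)$, equals $1$ on $[2J/B,J/2]$, and is linear on the two remaining intervals. Let $\Psi=\psi(L^{1/2})$ and
\[
\Gamma^x_r=\tilde\Pi_J\sum_{\omega_k\le BJ}\omega_k^{-1}\sin(r\omega_k)\,e_k(x)\,e_k .
\]
By (B1), $\sd_J[a^K](t,x)^2\ge cJ^b\int_0^t\|\Psi(a^K_r\Gamma^x_{t-r})\|^2\ud r$. By (B3) and the triangle inequality,
\[
\sd_J[a^K](t,x)\ge cJ^{b/2}\Bigl(\int_0^t\|\Psi\Gamma_r^x\|^2\ud r\Bigr)^{1/2}-CJ^{b/2}\Bigl(\int_0^t\|[\Psi,a^K_r]\Gamma^x_{t-r}\|^2\ud r\Bigr)^{1/2},
\]
where $[\Psi,a^K_r]$ is the commutator with multiplication by $a^K_r$. On $A_K$ we have $t\omega_k\ge2$ for $\omega_k\ge2J/B$, and hence $\int_0^t\sin^2(r\omega_k)\ud r\ge t/4$. By Lemma~\ref{lem:Weyl}, the first term is at least $c_1\sqrt t\,J^{-s}$ there.

For the second term, note that $|\psi(\omega_j)-\psi(\omega_k)|\le C|e^{-\omega_j^2/J^2}-e^{-\omega_k^2/J^2}|$. Thus \eqref{eq:comm} gives
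\[
\int_E\|[\Psi,a_r^K]\Gamma^x_{t-r}\|^2\ud x\le CJ^{-2}\sum_{\omega_k\le BJ}\|[\Psi,a^K_r]e_k\|^2\le CJ^{d-2}D_J(a^K_r).
\]
By \eqref{eq:reg}, the second term has $\tn\cdot_2$-norm at most $CJ^{(b+d-2)/2}J^{-s}=CJ^{-2s}$.
\end{proof}

\begin{theorem}\label{thm:Lip}
Assume the setting in Section~\ref{sec:setting}, $d\ge2$, and (B1)--(B3). Then item (i) of Theorem~\ref{thm:main} holds, and for every $\epsilon>0$ items (ii) and (iii) hold with $N^{-2s+\epsilon}$ in place of $N^{-2s}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:Lip}]
Lemma~\ref{lem:strong}, \eqref{eq:Taylor} and \eqref{eq:super} do not use differentiability of $f$ or $\sigma$. Hence it suffices to show, in the setting of Section~\ref{sec:weaksetting}, that
\begin{equation}\label{eq:goal}
\tn{\mathcal R^{M,I}}_2\le CM^{-2s+\epsilon}.
\end{equation}
Fix $\varphi\in\{f,\sigma\}$ and write $\mathcal R^K=\mathcal R^{K,\N}$. We estimate $\bar g^\varphi$ by integrating out one scale of the noise at a time.

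\emph{Step 1: Gaussian smoothing.} Let $\varphi_\tau$ be the convolution of $\varphi$ with the centred normal law of variance $\tau$. Then $\partial_\tau\varphi_\tau=\frac12\varphi_\tau''$ and $|\varphi_\tau^{(k)}|\le C\tau^{(1-k)/2}$ for $1\le k\le4$. For $\alpha,\chi\ge0$ put $w=(\alpha^2+\chi^2)^{1/2}$ and
\[
G(y,\alpha,\chi)=\varphi_{w^2}(y)-\varphi_{\alpha^2}(y).
\]
We have $\partial_\chi G=\chi\varphi_{w^2}''$ and $\partial_\alpha G=\alpha(\varphi''_{w^2}-\varphi''_{\alpha^2})$. If $\chi\le\alpha$, we estimate differences by integrating in $\tau$. If $\chi>\alpha$, we use the bounds on $\varphi_\tau'$ and $\varphi_\tau''$ directly. This gives
\begin{equation}\label{eq:G}
|G|\le C\frac{\chi^2}w,\qquad|\partial_yG|+|\partial_\alpha G|\le C\frac{\chi^2}{w^2},\qquad|\partial_\chi G|\le C\frac\chi w .
\end{equation}
Let $\chi[g]$ be $(\sum_{Q>M}\sd_Q[g]^2)^{1/2}$, computed with $P_IS$ in place of $S$. For $K\in\D_0$ with $K\le M$ put
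\[
\alpha_K[g]=\Bigl(\sum_{K<Q\le M}\sd_Q[g]^2\vee c_1^2tQ^{-2s}\Bigr)^{1/2},\qquad g_K=G\bigl(Y^K,\alpha_K[a^K],\chi[a^K]\bigr).
\]
Since $\alpha_M=0$, we have $g_M=\bar g^\varphi$. Moreover, $\chi[a^K]\le C\sqrt t\,\delta$ by \eqref{eq:sd}, and $\alpha_K[g]\ge c\sqrt t\,K^{-s}$ for $K<M$.

\emph{Step 2: one scale.} Let $J=BK\le M$ and $\mu=(K/M)^s$. We pass from $\mathbf 1_{A_K}g_J$ to $\mathbf 1_{A_K}g_K$ by four replacements. At all arguments of $G$ that occur, and on the segments between them, we have $\chi/w\le C\mu$. For $J<M$ this follows from the bounds at the end of Step~1, and for $J=M$ it follows from $\chi\le w$. So by \eqref{eq:G}, $G$ has Lipschitz constant $C\mu^2$ in $y$ and $\alpha$, and $C\mu$ in $\chi$. Note that $\mu K^{-s}=\delta$, and that $\tn{a^J-a^K}_2\le CK^{-s}$ by Lemma~\ref{lem:strong}.

First replace $a^J$ by $a^K$ in $\alpha_J[\cdot]$ and $\chi[\cdot]$. By the seminorm property and \eqref{eq:sd}, these fields change by at most $CK^{-2s}$ and $C\delta K^{-s}$ in $\tn\cdot_2$, respectively. The error has norm at most $C\delta^2$.

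Second, replace $Y^J$ by $Y^K+Z_J[a^K]$. The definitions of $\mathcal R^K$ and $\mathcal R^J$ give
\[
Y^J-Y^K-Z_J[a^K]=\mathcal R^K-\mathcal R^J+\sum_{Q>J}Z_Q[a^K-a^J].
\]
By \eqref{eq:Z}, the error has $\tn\cdot_{2,\gamma}$-norm at most $C\mu^2(\tn{\mathcal R^K}_{2,\gamma}+\tn{\mathcal R^J}_{2,\gamma})+C\delta^2$.

Third, replace the resulting field $\mathbf 1_{A_K}G(Y^K+Z_J[a^K],\alpha_J[a^K],\chi[a^K])$ by its conditional mean given $\cG_K$. Apply Lemma~\ref{lem:fluct} at the scale $K$, with index set $\N$, $\mathcal S=\{J\}$, and $\Lambda=C\mu^2$. It shows that the convolutions of the error have norm at most $C\mu^2K^{-2s}\ell_K\le C\delta^2\ell_M$. By the semigroup property of Gaussian convolution, the conditional mean equals
\[
\mathbf 1_{A_K}G\bigl(Y^K,(\alpha_J[a^K]^2+\sd_J[a^K]^2)^{1/2},\chi[a^K]\bigr).
\]

Fourth, replace $\sd_J[a^K]$ by $\sd_J[a^K]\vee c_1\sqrt t\,J^{-s}$. This produces $\mathbf 1_{A_K}g_K$. By Lemma~\ref{lem:var}, the error has norm at most $C\mu^2K^{-2s}=C\delta^2$.

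Together with \eqref{eq:contr}, we conclude that $\Delta_K=\mathbf 1_{A_K}(g_{BK}-g_K)$ satisfies
\begin{equation}\label{eq:step}
\tn{\cI\Delta_K}_{2,\gamma}+\tn{\cJ\Delta_K}_{2,\gamma}\le C\varepsilon(\gamma)\Bigl(\frac KM\Bigr)^{2s}\bigl(\tn{\mathcal R^K}_{2,\gamma}+\tn{\mathcal R^{BK}}_{2,\gamma}\bigr)+C\delta^2\ell_M .
\end{equation}

\emph{Step 3: the coarsest scale.} The sets $A_K$ increase with $K$. Let $K_*=K_*(t,x)$ be the smallest $K\le M$ with $(t,x)\in A_K$, and let $K_*=M$ if there is none. Then
\[
\bar g^\varphi=g_*+\sum_{K<M}\Delta_K,\qquad\text{where }g_*=g_{K_*}.
\]
We have $K_*\le B/(t\wedge\rho)\le C/(t\rho)$. So \eqref{eq:G} and the bounds at the end of Step~1 give
\[
|g_*|\le C\sqrt t\,\delta^2K_*^s\le C\delta^2t^{1/2-s}\rho^{-s}.
\]
For real $g\in H$ and $J,K\in\D$, expansion of the heat kernels gives
\begin{align*}
h_{J,K}(g)&\le C\iint p_{J^{-2}}(x,y)\,p_{K^{-2}}(x,y)\,g(x)g(y)\ud x\ud y\\
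&\le C(J\wedge K)^d\iint p_{(J\vee K)^{-2}}(x,y)\,|g(x)g(y)|\ud x\ud y .
\end{align*}
The last bound also holds for $J=1$, since $h_{1,K}(g)\le C\langle g,e^{-L/K^2}g\rangle$. By (B3), at time $t$,
\[
h_{J,K}(g_*)\le C\delta^4t^{1-2s}(J\wedge K)^d(J\vee K)^s .
\]
Under (B1) we have $\kappa_K\le B/K$, so \eqref{eq:H} holds with $\int_0^T\ud t$ in place of $\sup_t$. With \eqref{eq:sumR} we obtain
\begin{equation}\label{eq:last}
\tn{\cI g_*}_2^2+\tn{\cJ g_*}_2^2\le C\delta^4\int_0^Tt^{1-2s}\ud t\,\sum_RR^{-s}\ell_R^2\le C\delta^4 .
\end{equation}

\emph{Step 4: induction over scales.} Let $M=B^n$ and $r_m=B^{2sm}\tn{\mathcal R^{B^m}}_{2,\gamma}$. By \eqref{eq:rem}, \eqref{eq:step} and \eqref{eq:last},
\begin{equation}\label{eq:rec}
M^{2s}\tn{\mathcal R^{M,I}}_{2,\gamma}\le\eta\sum_{m\le n}r_m+C(1+n)^2,\qquad\eta=C\varepsilon(\gamma).
\end{equation}
Choose $\gamma\ge\gamma_0$ so large that $\eta\le\frac12$ and $1+2\eta<B^\epsilon$. For $I=\N$, \eqref{eq:rec} gives $r_n\le2\eta\sum_{m<n}r_m+2C(1+n)^2$. By induction, $r_n\le2C(1+n)^2(1+2\eta)^n$. Inserting this into \eqref{eq:rec} for general $I$, and removing the weight at the cost of a factor $e^{\gamma T}$, proves \eqref{eq:goal}.
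\end{proof}

\section{Lower bounds and examples}\label{sec:lower}

\subsection{Lower bounds for strong and weak errors}

\begin{theorem}\label{thm:lower}
Assume the setting in Section~\ref{sec:setting}, (B1), (B2), and $\int_0^T\E\|\sigma(X_t)\|^2\ud t>0$. Then for all large $N$ and all $I\subseteq\{j:\omega_j\le N\}$,
\[
\E\|X_T-X^I_T\|^2\ge cN^{-2s},\qquad\sup_{[\phi]\le1}|\E\phi(X_T)-\E\phi(X_T^I)|\ge cN^{-2s}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $B$ as in Lemma~\ref{lem:Weyl}. Let $J$ be the smallest scale with $J\ge BN$, so that $\Pi_JX^I=0$. Put $a=\sigma(X)$. By It\^o's isometry and (B1),
\[
\E\|\Pi_J(\cJ a)_T\|^2\ge cJ^{b-2}\int_0^T\sum_{k\in[J]}\E\bigl(\|a_te_k\|^2-\|P_{>2J}(a_te_k)\|^2\bigr)\ud t .
\]
By Lemma~\ref{lem:Weyl}, \eqref{eq:comm2} and \eqref{eq:reg}, the right side is at least
\[
J^{-2s}\Bigl(c\int_0^T\E\int_{\{J\rho\ge B\}}a_t^2\ud x\ud t-CJ^{-2s}\Bigr).
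\]
For large $J$ this is at least $cJ^{-2s}$, by monotone convergence. By \eqref{eq:reg}, the remaining terms of $\Pi_JX_T$ have norm at most $CJ^{-2s}$. Hence $\E\|\Pi_JX_T\|^2\ge cJ^{-2s}$ for large $J$, which proves the first claim.

The function $\phi(v)=(1+\|\Pi_Jv\|^2)^{1/2}$ satisfies $[\phi]\le2$, and
\[
\E\phi(X_T)-\E\phi(X^I_T)\ge\tfrac12\E\|\Pi_JX_T\|^2-\tfrac18\E\|\Pi_JX_T\|^4\ge cJ^{-2s}-CJ^{-4s}
\]
by \eqref{eq:reg}. This proves the second claim.
\end{proof}

\subsection{Examples: wave and heat equations on bounded open sets}

\begin{proof}[Proof of Theorems~\ref{thm:intro} and~\ref{thm:introLip}]
Let $E=\cO$ and $L=2-\Delta$, so that $\omega_j^2=2+\lambda_j$. The Dirichlet heat kernel is nonnegative and is dominated by the Gaussian kernel \cite{Dav}. This gives (A1), and (A2) is the assumption on $q_j$.

We replace the drift by $y\mapsto f(y)-f(0)+2y$ and move the constant $f(0)$ into $\xi$. This changes neither the solution nor its Galerkin approximations. For the wave equation with initial value $(u_0,u_1)$, the process $X=u-\mathrm iL^{-1/2}\partial_tu$ solves \eqref{eq:XI} with $I=\N$ and
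\[
m_j(t)=-\mathrm i\,e^{\mathrm it\omega_j}/\omega_j,\qquad\xi_t=e^{\mathrm itL^{1/2}}(u_0-\mathrm iL^{-1/2}u_1)+\int_0^tS_rf(0)\ud r .
\]
The norm $\|L^{r/2}X\|$ is equivalent to the $\bfH_r$-norm of $(u,\partial_tu)$. For the heat equation take $X=u$, $m_j(t)=e^{-t\omega_j^2}$, and $\xi_t=e^{-tL}u_0+\int_0^tS_rf(0)\ud r$. In both cases $|\int_0^tm_j|\le2\omega_j^{-2}$, and (A3) follows. The $n$-th Galerkin approximation corresponds to $I=\{1,\ldots,n\}$. Theorem~\ref{thm:main} with $N=1\vee(\omega_n/2)$ and $\nu$ a point mass gives items (i) and (ii) of Theorem~\ref{thm:intro}.

Let $\rho=1\wedge\operatorname{dist}(\cdot,\partial\cO)$. Comparison with the Dirichlet heat kernel of the ball of radius $\rho(x)$ around $x$, followed by scaling, gives (B2). Theorem~\ref{thm:lower} with $N=\omega_n$ then gives item (iii).

If $\cO$ is a Lipschitz domain, then, since $s<1$, the integral of $\rho^{-s}$ over the part of $\cO$ in any ball of radius $r$ is at most $Cr^{d-s}$. The Gaussian upper bound gives $\int p_\tau(x,y)\rho(y)^{-s}\ud y\le C\tau^{-s/2}$. Together with $\rho^{-s}\in L^1(\cO)$, this gives (B3). Theorem~\ref{thm:Lip} now proves Theorem~\ref{thm:introLip}.
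\end{proof}

After adding a constant to the operator, (A1) also holds for uniformly elliptic Dirichlet operators in divergence form with bounded measurable symmetric coefficients, for the Neumann Laplacian on bounded Lipschitz domains, and for the Laplacian on closed Riemannian manifolds (see \cite{Dav}). Theorem~\ref{thm:main} therefore covers the wave and heat equations for these operators as well.

\end{document}
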